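\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Exceptional Collections on Toric Stacks by Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short and elementary proof of Kawamata's theorem that
projective toric stacks have complete exceptional collections.
The precise result is as follows.

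\begin{Thm}\label{main}
Let $X$ be a $\mathbb{Q}$-factorial projective toric variety over $\C$ with
invariant prime divisors $D_1,\dots,D_m$.
Let $B = \sum_i \frac{r_i-1}{r_i}D_i$ for positive integers $r_i$, and denote
by $\mathcal{X}$ the smooth Deligne-Mumford stack of the pair $(X,B)$
(\cite{log-crep}).

(1) $D^b(\Coh(\mathcal{X}))$ has a complete exceptional collection.

(2) If $\dim X \le 2$ or $\rho(X) \le 2$, then the collection can be chosen
to consist of sheaves.
\end{Thm}

Here a sequence $e_1,\dots,e_s$ is a {\em complete exceptional collection} if
$\bigoplus_q \Hom^q(e_i,e_j)$ is $\C$ for $i=j$ and $0$ for $i>j$, and if the
$e_i$ {\em generate} the category, that is, every object is obtained from
them by shifts and cones.
We write $\mathcal{T} = \langle \mathcal{T}_1,\dots,\mathcal{T}_s \rangle$
when triangulated subcategories $\mathcal{T}_i$ generate $\mathcal{T}$ and
$\Hom(\mathcal{T}_i,\mathcal{T}_j)=0$ for $i>j$.

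The hypotheses are exactly those of \cite[Theorem~1.1]{toric}, but
{\em the conclusion falls short of that theorem in one respect}.
It is asserted there that the objects can always be taken to be sheaves, and
we prove this only in the cases of (2).
The argument of \cite{toric} does not establish that assertion either.
Its Corollaries 5.3 and 6.2 transport a collection by functors which need not
send sheaves to sheaves.
Example~\ref{example} gives a smooth fourfold on which the resulting
collection contains an object with two non-zero cohomology sheaves, whichever
minimal model program is run.
We know neither a proof of the general assertion on sheaves nor a
counterexample.
Invertible sheaves suffice for Fano stacks of dimension or Picard number at
most $2$ (\cite{BH}), but not in general (\cite{Efimov}).

Kawamata's proof of (1) goes through four cases: Fano varieties of Picard
number one, Mori fiber spaces, divisorial contractions and flips.
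It uses toric Mori theory, a resolution of the diagonal on a covering,
vanishing theorems, and the embedding theorem of \cite{log-crep}.
The simplest earlier proof known to us, and the closest to ours, is that of
Ballard, Favero and Katzarkov \cite[Theorem~5.2.3]{BFK}, who state the result
in the form (1).
They write $\mathcal{X}$ as a quotient of an open subset of affine space, move
the stability parameter across walls until the quotient is empty, and use
induction for the walls.
We take this plan from them.
The difficulty in their proof lies in the wall crossing theorem
\cite[Theorem~3.5.2]{BFK} (see also \cite{HL}), which rests on the general
theory of windows: one controls the weights of arbitrary complexes along an
unstable stratum, and modifies complexes until their weights fit into an
interval.

Our simplification is to do without that theory.
Everything that changes at a toric wall lies in one Zariski open set which is
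the product of a smaller toric variety and a vector space (\S 2).
On this product only invertible sheaves and two Koszul complexes are needed
(\S 3).
That computation is the familiar one for projective space
(\cite{Beilinson}), in the form used for linear actions of $\C^*$ in
\cite{Francia}, \cite{VdB}, \cite{HHP} and \cite{Segal}.
The Mayer-Vietoris triangle for two open sets then gives the global result
(\S 4).
Fibrations, contractions and flips are treated at once.
Apart from general facts on derived categories of sheaves, the proof of (1)
quotes only the quotient description of toric stacks and Hilbert's syzygy
theorem.
Section 5, which is not needed for (1), contains the proof of (2) and the
example.


\section{Toric stacks and walls}

A {\em weight system} is a finitely generated abelian group $A$ with elements
$\chi_1,\dots,\chi_m$, $m \ge 0$, such that some linear form on $A_{\R}$ is
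positive on all the $\chi_i$.
The grading $\deg x_i = \chi_i$ of $\C[x_1,\dots,x_m]$ defines an action of
$G = \Hom(A,\C^*)$ on $\A^m$.
We denote by $\A^I$ the coordinate subspace with coordinates $x_i$, $i \in I$.

Let $W$ be an invariant open subset of a coordinate subspace, and put
$D(W) = D^b(\Coh([W/G]))$.
Each $a \in A$ gives an invertible sheaf $\cO_W(a)$ on $[W/G]$, and
\[
\Hom^q(\cO_W(b),\cO_W(a)) = H^q(W,\cO_W)_{a-b}.
\]
{\em The $\cO_W(a)$ generate $D(W)$.}
Indeed, an equivariant coherent sheaf on $W$ is the restriction of a finitely
generated graded module, which has a finite graded free resolution by the
syzygy theorem.

For $x \in \A^m$, let $C(x) \subset A_{\R}$ be the closed convex cone spanned
by the $\chi_i$ with $x_i \ne 0$.
For $\theta \in A_{\R}$, we define an invariant open set
\[
U(\theta) = \{x \in \A^m ; \theta \in C(x)\}.
\]
We call $\theta$ {\em general} if it lies in no proper subspace of $A_{\R}$
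spanned by a (possibly empty) subset of the $\chi_i$.

\begin{Lem}\label{quotient}
We have $\mathcal{X} \cong [U(\theta)/G]$ for a weight system of rank
$\rho(X)$ and a general $\theta$ such that every $x_i$ has a zero on
$U(\theta)$.
\end{Lem}

\begin{proof}
Let $\Delta$ be the fan of $X$ in $N_{\R}$, let $v_i \in N$ be the primitive
vector of $D_i$, and put $b_i = r_iv_i$, $M = N^*$ and $n = \dim X$.
Let $A$ be the cokernel of $(b_1,\dots,b_m): M \to \Z^m$, and let the $\chi_i$
be the images of the standard basis.
Since $\Delta$ is complete, the $b_i$ satisfy a linear relation with positive
coefficients, so we have a weight system.

Let $W$ be the set of points $x$ such that the $v_i$ with $x_i=0$ are the
edges of a cone of $\Delta$.
By \cite[\S 3 and Proposition~4.3]{BCS}, $[W/G]$ is a smooth Deligne-Mumford
stack with coarse space $X$, and over the affine open set of a maximal cone
$\sigma$ it is the quotient of $\A^n$ by $N/\sum_{v_i \in \sigma} \Z b_i$.
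These charts $\A^n \to X$ are the coverings, ramified to order $r_i$ along
$D_i$, which define $\mathcal{X}$.
Thus $\mathcal{X} \cong [W/G]$.

Since $X$ is projective, there are real numbers $c_i$ such that the polytope
$P = \{u \in M_{\R} ; (u,b_i)+c_i \ge 0 \text{ for all } i\}$ has normal fan
$\Delta$.
This condition is open because $\Delta$ is simplicial, so we may assume that
$\theta = \sum c_i\chi_i$ is general.
The functions $s_i = (u,b_i)+c_i$ identify $P$ with
$\{s \in \R_{\ge 0}^m ; \sum s_i\chi_i = \theta\}$.
Hence $x \in U(\theta)$ if and only if the facets $\{s_i=0\}$ with $x_i=0$
have a common point in $P$, which means that $x \in W$.
\end{proof}

Assume that $m>0$ and that the $\chi_i$ span $A_{\R}$.
A {\em wall} is a hyperplane spanned by some of the $\chi_i$.
The general points are those on no wall.
The boundary of each $C(x)$ lies in the union of the walls, so $U(\theta)$ is
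constant on each connected component of the set of general points.

Let $\theta_0$ be a point on exactly one wall $H$, and let
$\lambda: A \to \Z$ be a surjection which defines $H$.
We divide the indices into sets $I_+$, $I_0$, $I_-$ by the sign of
$\lambda(\chi_i)$, and put
\[
\eta_{\pm} = \sum_{i \in I_{\pm}} \vert \lambda(\chi_i) \vert.
\]
We take $\theta_{\pm}$ sufficiently near $\theta_0$ with
$\pm\lambda(\theta_{\pm})>0$, and define
\[
\begin{split}
&U = U(\theta_0), \quad U_{\pm} = U(\theta_{\pm}), \quad
Z = U \cap \A^{I_0}, \\
&V = Z \times \A^{I_+} \times \A^{I_-}, \quad
V_{\pm} = \{x \in V ; x_i \ne 0 \text{ for some } i \in I_{\pm}\}.
\end{split}
\]
Any of these sets may be empty.
The $\chi_i$ for $i \in I_0$ form a weight system in $A_0 = \ker\lambda$,
with group $G_0 = \Hom(A_0,\C^*)$, and $Z$ is its open set attached to
$\theta_0$.

\begin{Lem}\label{cover}
(1) $\theta_0$ is general for the weight system in $A_0$.

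(2) $U = V \cup U_{\pm}$ and $V \cap U_{\pm} = V_{\pm}$ for either sign.
\end{Lem}

\begin{proof}
(1) A proper subspace of $H$ spanned by some $\chi_i$ lies in two different
walls: extend a basis of it to a basis of $A_{\R}$ by further $\chi_i$, and
omit any one of the added vectors.
So it does not contain $\theta_0$.

(2) Clearly $V \subset U$.
We have $U_{\pm} \subset U$ because the cones $C(x)$ are closed and finite in
number.
Let $x \in U$.
By Carath\'eodory's theorem, $\theta_0$ is a combination with positive
coefficients of linearly independent $\chi_i$ with $x_i \ne 0$.
By (1), these span $A_{\R}$ or $H$.
In the first case $x \in U_+ \cap U_-$, and in the second case $x \in V$.

If $x \in V$, then we can choose these $\chi_i$ to be a basis of $H$.
If moreover $x_k \ne 0$ for some $k \in I_+$, then together with $\chi_k$ they
span a cone containing $\theta_+$, so $x \in U_+$.
If there is no such $k$, then $\lambda \le 0$ on $C(x)$, so $x \notin U_+$.
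The other sign is symmetric.
\end{proof}

In \S 3 and \S 4 we study a single wall in this notation.
The outcome, Corollary~\ref{step}, gives the following statement, which
implies Theorem~\ref{main}~(1) by Lemma~\ref{quotient}.

\begin{Thm}\label{general}
For any weight system and any general $\theta$, the category $D(U(\theta))$
has a complete exceptional collection.
\end{Thm}

\begin{proof}
We use induction on $m$.
If the $\chi_i$ do not span $A_{\R}$, then $U(\theta)$ is empty, and we take
the empty collection.
If they span and $m=0$, then $U(\theta)$ is a point and $G$ is finite, and we
take the characters of $G$.

Otherwise we put $\kappa = \sum_i \chi_i$.
After moving $\theta$ slightly, it lies in none of the proper subspaces
$(H \cap H') + \R\kappa$ for distinct walls $H,H'$.
Then the half line $\theta - t\kappa$, $t \ge 0$, crosses finitely many walls,
transversally and one at a time.
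At each crossing we choose the sign of $\lambda$ so that
\[
\eta_+ - \eta_- = \lambda(\kappa) > 0.
\]
Thus we pass from $U_+$ to $U_-$ as $t$ increases.
Since $I_+ \ne \emptyset$, we have $\# I_0 < m$, and $D^b(\Coh([Z/G_0]))$ has
a complete exceptional collection by Lemma~\ref{cover}~(1) and induction.

For large $t$ the set $U(\theta-t\kappa)$ is empty, because a linear form
which is positive on the $\chi_i$ is negative on $\theta-t\kappa$.
We start there with the empty collection and return to $t=0$, applying
Corollary~\ref{step} at each wall.
\end{proof}


\section{Product case}

For an integer $h \ge 0$, let $\mathcal{V}_h \subset D(V)$ be the subcategory
generated by the $\cO_V(a)$ with
\[
-h < \lambda(a) \le 0,
\]
and let $\mathcal{Z}_h \subset D(Z)$ be the one generated by the $\cO_Z(a)$
with $\lambda(a) = -h$.
A splitting of $\lambda$ gives $G \cong G_0 \times \C^*$, where $\C^*$ acts
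trivially on $Z$.
Thus $D(Z)$ is the direct sum of its weight components for $\C^*$, and
$\mathcal{Z}_h$ is one of them:
\begin{equation}\label{layer}
\mathcal{Z}_h \cong D^b(\Coh([Z/G_0])).
\end{equation}
We put $E = V \setminus V_- = Z \times \A^{I_+}$, with the projection
$p: E \to Z$ and the closed immersion $j: E \to V$.
We write $\chi_K = \sum_{i \in K} \chi_i$.

\begin{Thm}\label{local}
(1) The restriction $\mathcal{V}_{\eta_{\pm}} \to D(V_{\pm})$ is an
equivalence for either sign.

(2) If $h \ge \eta_-$, then $j_*p^*: \mathcal{Z}_h \to D(V)$ is fully
faithful, and
\[
\mathcal{V}_{h+1} = \langle j_*p^*\mathcal{Z}_h, \mathcal{V}_h \rangle.
\]
\end{Thm}

\begin{proof}
(1) We treat $V_+$; for $V_-$ one reverses the signs of the degrees.
If $I_+$ is empty, then both categories are zero.
Otherwise, by the \v{C}ech complex, the total cohomology of $\cO$ on
$\A^{I_+} \setminus \{0\}$ is the direct sum of the polynomial ring and the
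span of the Laurent monomials with all exponents negative.
The degrees of these monomials satisfy $\lambda \le -\eta_+$.
The cohomology of $\cO$ on $Z \times \A^{I_-}$ has only degrees with
$\lambda \le 0$.
By the K\"unneth formula,
\[
H^q(V,\cO)_c \to H^q(V_+,\cO)_c
\]
is bijective for all $q$ if $\vert \lambda(c) \vert < \eta_+$.
Hence the restriction is fully faithful on the generators of
$\mathcal{V}_{\eta_+}$ and their shifts, and so on $\mathcal{V}_{\eta_+}$.
In particular its essential image is triangulated.

The Koszul complex of the $x_i$, $i \in I_+$, is exact on $V_+$.
Its twist by $a$ is made of the sheaves $\cO(a-\chi_K)$ for $K \subset I_+$.
Each end is a single invertible sheaf, the values of $\lambda$ at the two ends
differ by $\eta_+$, and all the other values lie strictly between them.
By ascending and descending induction on $\lambda(a)$, the image contains
every $\cO_{V_+}(a)$.
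These generate $D(V_+)$.

(2) Let $\lambda(a) = -h$.
The group $\Hom^q(\cO_V(b), j_*\cO_E(a))$ is the part of degree $a-b$ of
$H^q(Z,\cO) \otimes \C[x_i ; i \in I_+]$.
Therefore
\begin{equation}\label{hom}
\Hom^q(\cO_V(b), j_*\cO_E(a)) =
\begin{cases}
0 &\text{ if } \lambda(b) > -h \\
\Hom^q(\cO_Z(b),\cO_Z(a)) &\text{ if } \lambda(b) = -h.
\end{cases}
\end{equation}
The first line gives $\Hom(\mathcal{V}_h, j_*p^*\mathcal{Z}_h) = 0$.

The Koszul complex of the $x_i$, $i \in I_-$, resolves $j_*\cO_E(a)$ by the
sheaves $\cO_V(a-\chi_K)$ for $K \subset I_-$.
If $K \ne \emptyset$, then $-h < \lambda(a-\chi_K) \le -h+\eta_- \le 0$.
Thus the kernel of $\cO_V(a) \to j_*\cO_E(a)$ belongs to $\mathcal{V}_h$.
It follows that $j_*p^*\mathcal{Z}_h$ and $\mathcal{V}_h$ generate
$\mathcal{V}_{h+1}$.
It also follows that, for $\lambda(b) = -h$,
\[
\Hom^q(j_*\cO_E(b), j_*\cO_E(a)) \cong \Hom^q(\cO_V(b), j_*\cO_E(a)).
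\]
So $j_*p^*$ is fully faithful by the second line of (\ref{hom}).
\end{proof}


\section{Wall crossing}

We pass from $V$ to $U$ by the standard gluing of complexes on two open sets.
We regard $D(U)$ as the category of bounded complexes of equivariant
quasi-coherent sheaves with coherent cohomology.
The symbol $R\iota_*$ denotes the derived direct image to $U$ from any
invariant open subset.
We put
\[
\mathcal{U}_h = \{F \in D(U) ; F \vert_V \in \mathcal{V}_h\}.
\]

\begin{Thm}\label{global}
(1) The restriction $\mathcal{U}_{\eta_{\pm}} \to D(U_{\pm})$ is an
equivalence for either sign.

(2) If $h \ge \eta_-$, then $\Psi = R\iota_*j_*p^*$ is a fully faithful
functor $\mathcal{Z}_h \to D(U)$, and
\[
\mathcal{U}_{h+1} = \langle \Psi\mathcal{Z}_h, \mathcal{U}_h \rangle.
\]
\end{Thm}

\begin{proof}
(1) By Lemma~\ref{cover}~(2), each $F \in D(U)$ has a Mayer-Vietoris triangle
\[
F \to R\iota_*(F \vert_V) \oplus R\iota_*(F \vert_{U_{\pm}})
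\to R\iota_*(F \vert_{V_{\pm}}) \to F[1].
\]
For $F',F \in \mathcal{U}_{\eta_{\pm}}$ we obtain a long exact sequence
\[
\begin{split}
\cdots \to \Hom^q_U(F',F) &\to \Hom^q_V(F',F) \oplus \Hom^q_{U_{\pm}}(F',F) \\
&\to \Hom^q_{V_{\pm}}(F',F) \to \cdots.
\end{split}
\]
The maps $\Hom^q_V \to \Hom^q_{V_{\pm}}$ are bijective by
Theorem~\ref{local}~(1).
Hence the maps $\Hom^q_U \to \Hom^q_{U_{\pm}}$ are bijective.

Let $F_2 \in D(U_{\pm})$.
By Theorem~\ref{local}~(1), there is an $F_1 \in \mathcal{V}_{\eta_{\pm}}$
with an isomorphism $F_1 \vert_{V_{\pm}} \cong F_2 \vert_{V_{\pm}}$.
Using it, we define $F$ by a triangle
\[
F \to R\iota_*F_1 \oplus R\iota_*F_2 \to R\iota_*(F_2 \vert_{V_{\pm}})
\to F[1].
\]
Over $V$ the second summand maps isomorphically to the third term, so
$F \vert_V \cong F_1$.
Over $U_{\pm}$ the first summand does, so $F \vert_{U_{\pm}} \cong F_2$.
Thus $F$ has bounded coherent cohomology, and it is an object of
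$\mathcal{U}_{\eta_{\pm}}$ which extends $F_2$.

(2) By Lemma~\ref{cover}~(2), $E = U \setminus U_-$ is closed in $U$.
Hence $R\iota_*Q \in D(U)$ for $Q \in j_*p^*\mathcal{Z}_h$.
We have
\[
(R\iota_*Q) \vert_V = Q, \qquad
\Hom_U(F,R\iota_*Q) = \Hom_V(F \vert_V,Q)
\]
for all $F \in D(U)$.
So Theorem~\ref{local}~(2) shows that $\Psi$ embeds $\mathcal{Z}_h$ fully
faithfully in $\mathcal{U}_{h+1}$, and that
$\Hom(\mathcal{U}_h,\Psi\mathcal{Z}_h)=0$.
If $F \in \mathcal{U}_{h+1}$, then the same theorem gives a morphism
$F \vert_V \to Q$ with $Q \in j_*p^*\mathcal{Z}_h$ whose cone is in
$\mathcal{V}_h$.
The cone of the corresponding morphism $F \to R\iota_*Q$ is in
$\mathcal{U}_h$.
Therefore the two subcategories generate $\mathcal{U}_{h+1}$.
\end{proof}

\begin{Cor}\label{step}
Let $\eta_+ \ge \eta_-$.
If $D(U_-)$ and $D^b(\Coh([Z/G_0]))$ have complete exceptional collections,
then $D(U_+)$ has one as well.
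\end{Cor}

\begin{proof}
We have
\[
D(U_+) \cong \mathcal{U}_{\eta_+}
= \langle \Psi\mathcal{Z}_{\eta_+-1}, \dots, \Psi\mathcal{Z}_{\eta_-},
\mathcal{U}_{\eta_-} \rangle, \qquad \mathcal{U}_{\eta_-} \cong D(U_-).
\]
By (\ref{layer}) each component has a complete exceptional collection, and we
concatenate them.
\end{proof}

This completes the proof of Theorem~\ref{main}~(1).


\section{Collections of sheaves}

The functor $\Psi$ is a flat pull-back followed by the direct image under a
closed immersion, so it preserves sheaves.
The only question concerns the functor
\[
\Phi: D(U_-) \cong \mathcal{U}_{\eta_-} \subset \mathcal{U}_{\eta_+}
\cong D(U_+).
\]
If $Z = \emptyset$, then $U_+ = U_-$ and $\Phi$ is the identity.
We ignore such walls, and assume that $Z \ne \emptyset$ and $\eta_+ > \eta_-$.
Since $\lambda(\theta_-)<0$, the $x_i$ for $i \in I_-$ have no common zero on
$U_-$.
Hence their common zero locus in $U$ is $E$.

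We call a sheaf {\em elementary} if it is some $\cO(a)$ or the cokernel of a
non-zero map $\cO(b) \to \cO(a)$.
We say that a sheaf {\em comes from $\A^I$} if it is the pull-back of an
equivariant coherent sheaf by the projection to $\A^I$.

\begin{Lem}\label{sheaves}
(1) If $\# I_- = 1$, then $\Phi$ sends elementary sheaves to elementary
sheaves.

(2) Let $F_1,\dots,F_s$ be sheaves on $[U_-/G]$ which come from $\A^{I_-}$.
Then there is an $a \in A$ such that all the $\Phi(F_k \otimes \cO(a))$ are
sheaves which come from $\A^{I_-}$.
\end{Lem}

\begin{proof}
(1) Let $I_- = \{i\}$.
Then $x_i$ is invertible on $U_-$ and $\lambda(\chi_i) = -\eta_-$.
Hence $\Phi(\cO(a)) \cong \cO(a+k\chi_i)$ for the integer $k$ such that
$-\eta_- < \lambda(a+k\chi_i) \le 0$.
The assertion follows because $\Phi$ is exact and faithful, and a non-zero map
of invertible sheaves on a variety is injective.

(2) We use truncation of graded modules, as in \cite{Orlov2}.
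Let $F_k$ come from a finitely generated graded module $L$ over
$\C[x_i ; i \in I_-]$.
After one twist, common to all $k$, we have $\Tor_*(L,\C)_c = 0$ whenever
$\lambda(c)<0$.
Let $L' \subset L$ be the submodule formed by the degrees with
$\lambda < \eta_-$.
Since $L/L'$ has finite length, $L'$ defines the same sheaf on $U_-$.
The Koszul complex computing $\Tor_*(L',\C)_c$ is made of the spaces
$L'_{c-\chi_K}$ for $K \subset I_-$.
It is zero if $\lambda(c) \ge \eta_-$, and it equals the complex for $L$ if
$\lambda(c)<0$.
So the minimal free resolution of $L'$ has generators only in degrees $c$ with
$0 \le \lambda(c) < \eta_-$.
Thus the pull-back of $L'$ to $U$ lies in $\mathcal{U}_{\eta_-}$, and its
restriction to $U_+$ is the image under $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(2)]
We follow the half line of Theorem~\ref{general} backwards.

Suppose that $A$ has rank $1$.
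The only wall is the origin, where $I_0 = I_- = \emptyset$, $Z$ is a point
and $G_0$ is finite.
So the collection consists of sheaves $\cO(a)$.

Suppose that $A$ has rank $2$.
The $\chi_i$ lie in an open half plane, in which the direction of
$\theta-t\kappa$ turns monotonically, and $I_-$ indexes the $\chi_i$ which are
still ahead.
So the sets $I_-$ increase as we go backwards.
By the case of rank $1$, the objects added at a wall are restrictions of
sheaves $\cO_E(a)$, which come from $\A^{I_-}$.
By Lemma~\ref{sheaves}~(2) and induction on the walls, if we twist the
collection on $U_-$ suitably at each step, then the whole collection on $U_+$
consists of sheaves which come from $\A^{I_-}$.
This settles the case $\rho(X) \le 2$.

Now put $n = m - \operatorname{rank} A$ and
$d = \# I_0 - \operatorname{rank} A_0 \ge 0$.
These are the dimensions of $[U_+/G]$ and $[Z/G_0]$, and
\[
\# I_+ + \# I_- + d = n+1.
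\]
If $d=0$, then $Z$ is a single orbit with finite stabilizer, and we take as
its collection the characters of the stabilizer, which are sheaves
$\cO_Z(a)$.
The collection on $U_+$ is elementary in each of the following cases.

(a) $I_- = \emptyset$ and the collection on $Z$ is elementary.
Here $U_- = \emptyset$ and $\Psi = p^*$.

(b) $\# I_- = 1$, $d=0$ and the collection on $U_-$ is elementary.
Here the $\cO_E(a)$ are elementary, and Lemma~\ref{sheaves}~(1) applies.

If $n \le 1$, then at every wall either $I_- = \emptyset$ and $d \le 1$, or
$\# I_- = 1$ and $d=0$.
By induction on $m$, every weight system with $n \le 1$ has an elementary
collection.
Finally let $n=2$, and take the weight system of Lemma~\ref{quotient}.
At every wall we have $\lambda(\theta)>0$, so the $x_i$ for $i \in I_+$ have
no common zero on $U(\theta)$.
Hence $\# I_+ \ge 2$.
The same alternative therefore holds, and the collection is again elementary.
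\end{proof}

The last example shows that the minimal model program alone does not produce
sheaves in general.

\begin{Expl}\label{example}
Let $N = \Z^5/\Z(1,1,1,1,1)$, and let $e_1,\dots,e_5$ be the images of the
standard basis.
Let $Y$ be the smooth toric Fano fourfold of \cite{VK}, whose maximal cones
are spanned by $e_i,e_j,-e_k,-e_l$ for distinct $i,j,k,l$.
Up to sign and permutation, every invariant curve has the relation
\[
(-e_3)+(-e_4)+(-e_5) = e_1+e_2.
\]
So it has degree $-1$ for $K_Y$, and it is a line in an invariant plane
$\Pi \cong \mathbb{P}^2$ with normal bundle $\cO(-1)^{\oplus 2}$.
Let $Y_T$ be the blowing-up of $Y$ in a set $T$ of fixed points.
We take for $X$ the blowing-up in all the fixed points, and $B=0$.

Every extremal ray of $Y_T$ is spanned by an invariant curve.
A line in an exceptional divisor gives the blowing-down of that divisor.
The strict transform of an invariant line through a point of $T$ has canonical
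degree at least $-1+3>0$.
If a line misses $T$ but its plane $\Pi$ contains a point $y \in T$, then it
is not extremal, since it is numerically the sum of the strict transform of a
line through $y$ and a line over $y$.
The remaining lines can only give the small contraction of a plane disjoint
from $T$.

Thus every minimal model program for $X$ begins with a composition
$f: X \to Y_T$ of blowings-down, followed by the flip of a plane $\Pi$
disjoint from $T$.
In \cite[Theorem~6.1]{toric}, this flip contributes a sheaf $\cO_{\Pi}(k)$ to
the collection on $Y_T$.
In \cite[Theorem~5.2]{toric}, it is carried to $X$ by $Lf^*$.
But $f$ blows up the fixed points of $\Pi$.
In a chart of such a blowing-up with coordinates $t,u_1,u_2,u_3$, the two
equations of $\Pi$ become $tu_1$ and $tu_2$, and $Lf^*\cO_{\Pi}(k)$ is their
Koszul complex.
Its cohomology sheaves are
\[
\mathcal{H}^0 \cong \cO/(tu_1,tu_2), \qquad \mathcal{H}^{-1} \cong \cO/(t).
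\]
So no shift of this object is a sheaf.

This is an objection to the construction, and not a counterexample to the
statement of \cite[Theorem~1.1]{toric}.
Indeed $Y$ has a complete exceptional collection of invertible sheaves
(\cite{BDM}), so this particular $X$ has one of sheaves by the blowing-up
formula of \cite{Orlov}.
\end{Expl}


\end{document}
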